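\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title[A short proof of the limiting absorption principle]{A short proof of the limiting absorption principle on manifolds having ends with various measure growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Kumura's limiting absorption principle for the Laplace-Beltrami operator on a complete manifold whose ends have different volume growth rates. One monotonicity formula supplies all the estimates at infinity, whether the energy lies above or below the threshold of an end. Together with a frequency function, the same formula yields the uniqueness of outgoing solutions, without Carleman weights. The absolute continuity of the operator follows.
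\end{abstract}

\maketitle

\section{Introduction}

On a noncompact complete Riemannian manifold $(M,g)$, the operator $-\Delta_g$ on $C_0^\infty(M)$ has a unique self-adjoint extension in $L^2(M,v_g)$. The limiting absorption principle says that its resolvent $R(z)=(-\Delta_g-z)^{-1}$, viewed as an operator between weighted spaces, has boundary values on the continuous spectrum. Kumura \cite{K1} established this principle for manifolds with several ends, on which the Riemannian measure may grow at different rates. Our aim is to derive his theorem from a single differential inequality.

We begin with the setting of \cite{K1}. Let $(M,g)$ be connected and complete, and let $U\subset M$ be a relatively compact open set such that $M\setminus U$ is a disjoint union of \emph{ends with radial coordinates} $E_1,\dots,E_m$, where $m\ge1$. This means that $\partial E_j$ is a compact connected smooth hypersurface whose outward normal exponential map is a diffeomorphism $[0,\infty)\times\partial E_j\to E_j$. Put $r:=\operatorname{dist}_g(U,\cdot)$ and $\widetilde g:=g-dr\otimes dr$. We assume that, for some $0\le m_0\le m$, the following hold on $E_j$ as $r\to\infty$:
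\begin{align}
\nabla dr&\ge\Big\{\frac{a_j}{r}+O(r^{-1-\delta_j})\Big\}\widetilde g,
&\Delta_gr&=\frac{b_j}{r}+O(r^{-1-\delta_j})&&(j\le m_0);\label{H1}\\
\nabla dr&\ge\big\{\alpha_j+O(r^{-1-\delta_j})\big\}\widetilde g,
&\Delta_gr&=\beta_j+O(r^{-1-\delta_j})&&(j>m_0).\label{H2}
\end{align}
Here $a_j,b_j,\alpha_j,\beta_j$ are positive constants and $\delta_j\in(0,1)$. We put $\beta_j:=0$ for $j\le m_0$ and number the ends so that $\beta_1\le\dots\le\beta_m$. The number $\beta_j^2/4$ is called the \emph{threshold} of $E_j$. Set
\begin{align*}
I&:=(\beta_1^2/4,\infty)\setminus\{\beta_2^2/4,\dots,\beta_m^2/4\},\\
\Pi_\pm&:=I\cup\{z\in\mathbb C\mid \Re z>\beta_1^2/4,\ \pm\Im z>0\}.
\end{align*}
We write $L^2_t$ for the space with norm $\|f\|_{L^2_t}:=\|(1+r)^tf\|_{L^2(M,v_g)}$, and $\mathbb B(t,t')$ for the Banach space of bounded operators from $L^2_t$ to $L^2_{t'}$.

\begin{thm}[{\bf principle of limiting absorption}]\label{main}
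Assume \eqref{H1} and \eqref{H2}, and let $s,s'>0$. For each $\lambda\in I$, the limits
\[
R(\lambda\pm i0):=\lim_{\varepsilon\downarrow0}R(\lambda\pm i\varepsilon)
\]
exist in the norm of $\mathbb B(\frac12+s,-\frac12-s')$, uniformly on compact subsets of $I$. With these boundary values, $R(z)$ is norm continuous on $\Pi_+$ and on $\Pi_-$.
\end{thm}

This is \cite[Theorem 1.1]{K1}. The statement there restricts $s$ and $s'$ to a range of small values. Small values are the essential case, because increasing $s$ or $s'$ weakens the assertion. We also recover the spectral consequences drawn in \cite{K1}.

\begin{thm}\label{ac}
Assume \eqref{H1} and \eqref{H2}. Then $\sigma_{\rm ess}(-\Delta_g)=[\beta_1^2/4,\infty)$, the operator $-\Delta_g$ is absolutely continuous on $(\beta_1^2/4,\infty)$, and its singular continuous spectrum is empty. If $m_0\ge1$, then $0$ is not an eigenvalue.
\end{thm}

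Let us compare our argument with the earlier ones. The proof in \cite{K1} rests on an estimate for the radiation condition and on three decay estimates: one below a threshold, one above it, and one away from the real axis. It also needs a uniqueness theorem of Rellich type, which is proved in a separate paper \cite{K2}. That proof has three stages: decay faster than any power, decay faster than any exponential, and vanishing near infinity. Related growth estimates for eigenfunctions are due to Liu \cite{L}.

Ito and Skibsted \cite{IS} treat a much wider class of geometries and obtain sharper conclusions, namely Besov space bounds and H\"older continuity. They use separate commutator estimates for Rellich's theorem, for the resolvent bound and for the radiation condition. Their hypotheses involve first derivatives of $\Delta_gr$, whereas \eqref{H1} and \eqref{H2} do not.

The present proof is shorter for two reasons.
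\begin{enumerate}
\item We add the difference of the outgoing and incoming energies, with a decreasing weight, to the usual radiation energy, which has an increasing weight. Every term of the derivative that contains the imaginary part of the wave number then has the favorable sign. The resulting inequality (Proposition \ref{mono}) replaces the four estimates above, with no distinction of cases.
\item For a solution with zero flux, the same inequality makes the integral of $|u|^2$ over the level sets of $r$ almost logarithmically convex. One Riccati inequality then replaces the three stages of the uniqueness theorem (Proposition \ref{rellich}).
\end{enumerate}

The ingredients have a long history. Energies on spheres go back to Kato \cite{Ka}, and they were used for resolvent estimates on manifolds by Cardoso and Vodev \cite{CV}. The work closest to ours in method is that of Rodnianski and Tao \cite{RT}, who treat asymptotically conic manifolds by ordinary differential inequalities for such energies and their ratios. The weighted radiation energy is in the tradition of Ikebe and Saito \cite{ISa} and of \cite[Section 5]{K1}, and our inequality \eqref{tail} has a counterpart in \cite[Section 3]{K2}. Logarithmic convexity and the frequency function come from Agmon and Nirenberg \cite{AN}, Almgren \cite{Al}, and Garofalo and Lin \cite{GL}. The concluding compactness argument is that of Eidus \cite{E}, as in \cite{K1}. Our contribution is the way these ideas are combined in the two points above.

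The proof of Theorem \ref{main} takes for granted only standard local facts. These are interior elliptic estimates, the trace theorem, Rellich's compactness lemma, and Aronszajn's unique continuation theorem \cite{Ar}: \emph{on a connected Riemannian manifold, a solution of $-\Delta_gu=\lambda u$ that vanishes on a nonempty open set vanishes identically.}

\section{The operator $D$ and radiation condition}

In this section we rewrite the equation
\begin{equation}\label{eq}
-\Delta_gu-zu=f,\qquad \Im z\ge0,
\end{equation}
in a form that is the same on all ends.

Put $\delta:=\min_j\delta_j$. By \eqref{H1} and \eqref{H2}, there is $a>0$ such that $\nabla dr\ge(a/r)\widetilde g$ on every end for large $r$. We fix once and for all a number $\sigma$ with
\[
0<\sigma<\min\{a,\ \delta/2,\ s,\ s'\}.
\]
In particular, $2\sigma<1$.

Consider one end $E=E_j$, and drop the index $j$. On $E$ we have $g=dr^2+g_r$, where $g_r$ is the metric of the closed hypersurface $S(r)\subset E$ at distance $r$ from $U$. Let $dA$, $\nabla_S$ and $\Delta_S$ be the measure, gradient and Laplacian of $g_r$. Recall that
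\begin{equation}\label{geom}
\partial_rg_r=2\nabla dr,\qquad \partial_r\,dA=(\Delta_gr)\,dA,\qquad
\Delta_g=\partial_r^2+(\Delta_gr)\partial_r+\Delta_S.
\end{equation}
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$, without a subscript, denote the inner product (linear in the first variable) and the norm of $L^2(S(r),dA)$. They are functions of $r\ge1$, and a prime means $d/dr$.

Let $\mu(r):=b_j/r$ if $j\le m_0$, and $\mu(r):=\beta_j$ if $j>m_0$. Define
\[
D:=\partial_r+\frac\mu2,\qquad \rho:=\Delta_gr-\mu,\qquad
q:=\frac{\mu'}2+\frac{\mu^2-\beta^2}4+\frac{\mu\rho}2 .
\]
The functions $\rho$ and $q$ are real, and on both kinds of end
\begin{equation}\label{short}
|\rho|+|q|\le Cr^{-1-\delta}.
\end{equation}
From \eqref{geom} we get
\begin{gather}
(v,w)'=(Dv,w)+(v,Dw)+(\rho v,w),\label{leib}\\
\Delta_g=D^2+\Delta_S-\beta^2/4+\rho D-q.\label{lap}
\end{gather}
Let $k=k(z)$ be the square root of $z-\beta^2/4$ with $\Re k\ge0$ and $\Im k\ge0$. It is continuous on $\{\Im z\ge0\}$. By \eqref{lap}, the equation \eqref{eq} reads on $E$
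\begin{equation}\label{ode}
D^2u+k^2u=-\Delta_Su-h,\qquad h:=f+\rho Du-qu.
\end{equation}

\begin{defi}[{\bf radiation condition}]
{\rm A solution $u\in H^2_{\rm loc}$ of \eqref{eq} is \emph{outgoing on $E$} if
\[
\int_1^\infty r^{2\sigma-1}\|(D-ik)u\|^2\,dr<\infty .
\]
It is \emph{outgoing} if it is outgoing on every end.}
\end{defi}

Since $2\sigma<1$, any solution with $u,|\nabla u|\in L^2(M)$ is outgoing. This applies to $R(z)f$ for $\Im z>0$ and $f\in C_0^\infty(M)$, and to $L^2$-eigenfunctions.

\section{Energy integral}

This section contains the monotonicity formula on which everything else depends. Let $u$ be a smooth solution of \eqref{eq} on $E$, and put
\begin{gather*}
w_\pm:=(D\mp ik)u,\qquad W_\pm:=\|w_\pm\|^2,\qquad T:=\|\nabla_Su\|^2,\\
Q:=\int_{S(r)}\big\{2(\nabla dr)(\nabla_Su,\nabla_S\overline u)-\rho|\nabla_Su|^2\big\}\,dA .
\end{gather*}

\begin{lem}\label{ident}
With $\mathcal E_\pm:=\Re(\rho w_\pm-2h,w_\pm)$, we have
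\[
(W_\pm-T)'=\pm2(\Im k)(W_\pm+T)+Q+\mathcal E_\pm .
\]
\end{lem}

\begin{proof}
Differentiate $T$ by means of \eqref{geom}. Since $\mu$ is constant on $S(r)$, we obtain
\[
T'=2\Re(\nabla_SDu,\nabla_Su)-Q=-2\Re(\Delta_Su,Du)-Q.
\]
As $(\Delta_Su,u)=-T$, it follows that
\[
-2\Re(\Delta_Su,w_\pm)=T'+Q\pm2(\Im k)T.
\]
On the other hand, \eqref{ode} says that $Dw_\pm=\mp ikw_\pm-\Delta_Su-h$. Hence \eqref{leib} gives
\[
W_\pm'=\pm2(\Im k)W_\pm-2\Re(\Delta_Su,w_\pm)+\mathcal E_\pm .
\]
The last two identities prove the lemma.
\end{proof}

Now define $\Phi$ and $Y\ge0$ by
\begin{align*}
\Phi&:=r^{2\sigma}(W_+-T)+r^{-2\sigma}(W_+-W_-),\\
Y^2&:=r^{2\sigma-1}W_++r^{-2\sigma-1}W_- .
\end{align*}
Let $K$ be a compact subset of $\{\Im z\ge0\}\setminus\{\beta^2/4\}$. Below, constants may depend on $K$, but not on $z\in K$, $u$ or $f$. We have $2Du=w_++w_-$ and $2iku=w_--w_+$, and $|k|$ is bounded below on $K$. Therefore
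\begin{equation}\label{Y}
\|w_\pm\|\le r^{\frac12\mp\sigma}Y,\qquad \|u\|+\|Du\|\le Cr^{\frac12+\sigma}Y .
\end{equation}

\begin{prop}[{\bf monotonicity}]\label{mono}
There are $r_0\ge1$ and $C>0$ with the following property. If $z\in K$ and $u$ is a smooth solution of \eqref{eq} that is outgoing on $E$, then
\begin{equation}\label{key}
\sigma\int_t^\infty Y^2\,dr\le-\Phi(t)+C\int_t^\infty r^{1+2\sigma}\|f\|^2\,dr
\qquad\text{for all } t\ge r_0 .
\end{equation}
\end{prop}

\begin{proof}
Write $W_+-W_-=(W_+-T)-(W_--T)$ and apply Lemma \ref{ident}. This gives
\begin{align*}
\Phi'={}&2\sigma Y^2-2\sigma r^{-2\sigma-1}W_+
+(r^{2\sigma}+r^{-2\sigma})\mathcal E_+-r^{-2\sigma}\mathcal E_-\\
&+r^{2\sigma}\Big(Q-\frac{2\sigma}rT\Big)
+2(\Im k)\big\{r^{2\sigma}(W_++T)+r^{-2\sigma}(W_++W_-+2T)\big\}.
\end{align*}
The second line is nonnegative for large $r$, because $\Im k\ge0$, $Q\ge(2a/r-Cr^{-1-\delta})T$ and $\sigma<a$. In the first line, $r^{-2\sigma-1}W_+\le r^{-4\sigma}Y^2$. Moreover, \eqref{short} and \eqref{Y} give
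\[
\|\rho w_\pm-2h\|\le2\|f\|+Cr^{\sigma-\frac12-\delta}Y,\qquad
r^{\pm2\sigma}\|w_\pm\|\le r^{\frac12+\sigma}Y,
\]
so that $r^{\pm2\sigma}|\mathcal E_\pm|\le2r^{\frac12+\sigma}\|f\|Y+Cr^{2\sigma-\delta}Y^2$. Hence, for large $r$,
\[
\Phi'\ge\big(2\sigma-2\sigma r^{-4\sigma}-Cr^{2\sigma-\delta}\big)Y^2-6r^{\frac12+\sigma}\|f\|Y .
\]
Since $2\sigma<\delta$, the coefficient of $Y^2$ is at least $3\sigma/2$ beyond some $r_0$. Thus
\begin{equation}\label{diff}
\Phi'\ge\sigma Y^2-18\sigma^{-1}r^{1+2\sigma}\|f\|^2\qquad(r\ge r_0).
\end{equation}
Finally, $\Phi\le2r^{2\sigma}W_+$, and the radiation condition provides a sequence $t_i\to\infty$ along which $r^{2\sigma}W_+\to0$. Integrating \eqref{diff} over $[t,t_i]$ and letting $i\to\infty$, we obtain \eqref{key}.
\end{proof}

\section{Uniqueness of outgoing solutions}

In this section $z=\lambda$ is real and $f=0$, so all solutions are smooth. We first treat one end on which the flux
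\[
J:=\Im(\partial_ru,u)=\Im(Du,u)
\]
vanishes. We then show that the flux of a global outgoing solution does vanish.

\begin{prop}[{\bf vanishing near infinity}]\label{rellich}
Let $\lambda>\beta^2/4$, and let $u$ solve $-\Delta_gu=\lambda u$ on $E$. If $u$ is outgoing on $E$ and $J\equiv0$, then $u=0$ on $E$ for large $r$.
\end{prop}

\begin{proof}
Put $N:=\|u\|^2$ and $W:=\|Du\|^2+k^2N$. Since $k>0$, we have $W_\pm=W\mp2kJ=W$. Thus $\Phi=r^{2\sigma}(W-T)$ and $Y^2\ge k^2r^{2\sigma-1}N$. Proposition \ref{mono}, with $K=\{\lambda\}$, now yields
\begin{equation}\label{tail}
T(t)-W(t)\ge\sigma k^2\int_t^\infty\frac{N(r)}r\,dr\qquad(t\ge r_0).
\end{equation}
If $N(t)=0$ for some $t\ge r_0$, then $u=0$ on $S(t)$, so $T(t)=0$. In that case \eqref{tail} forces $N=0$ on $[t,\infty)$, as desired.

Suppose therefore that $N>0$ on $[r_0,\infty)$. Put $P:=\Re(Du,u)$ and consider the frequency $\omega:=P/N$. By \eqref{leib} and \eqref{ode},
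\begin{align*}
N'&=2P+(\rho u,u),\\
P'&=\|Du\|^2-k^2N+T+(qu,u)=2\|Du\|^2+(T-W)+(qu,u).
\end{align*}
Using \eqref{short} and Schwarz's inequality $\|Du\|^2/N\ge\omega^2$, we get
\begin{equation}\label{freq}
\frac{N'}N=2\omega+O(r^{-1-\delta}),\qquad
\omega'=\frac{P'}N-\omega\frac{N'}N\ge\frac{T-W}N-Cr^{-1-\delta}(1+|\omega|).
\end{equation}
Hence $\theta:=\operatorname{arsinh}\omega$ satisfies
\begin{equation}\label{theta}
\theta'\ge\frac{T-W}{N\sqrt{1+\omega^2}}-Cr^{-1-\delta}.
\end{equation}
The first term on the right is nonnegative by \eqref{tail}, and the second is integrable. So $\theta$, and with it $\omega$, has a limit in $(-\infty,+\infty]$ as $r\to\infty$.

If the limit is $+\infty$, then $N$ is eventually increasing by \eqref{freq}. This is impossible, since the integral in \eqref{tail} is finite.

If the limit is finite, then $\omega$ and $N'/N$ are bounded. Hence there is $c>0$ with $N(r)\ge cN(t)$ whenever $r_0\le t\le r\le t+1$. By \eqref{tail},
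\[
T(t)-W(t)\ge\frac{c\,\sigma k^2}{t+1}\,N(t).
\]
Then \eqref{theta} gives $\theta'\ge c_1/r-Cr^{-1-\delta}$ with $c_1>0$. So $\theta\to+\infty$, which is again a contradiction.
\end{proof}

\begin{cor}[{\bf uniqueness}]\label{uniq}
If $\lambda\in I$ and $u$ is an outgoing solution of $-\Delta_gu=\lambda u$ on $M$, then $u\equiv0$.
\end{cor}

\begin{proof}
Let $J_j$ be the flux on $E_j$. Since $\overline u\Delta_gu$ is real, Green's formula shows that each $J_j$ is independent of $r$ and that $J_1+\dots+J_m=0$. On $E_j$, by \eqref{Y},
\[
J_j=(\Re k)\|u\|^2+\Im(w_+,u)\ge-\|w_+\|\,\|u\|\ge-CrY^2 .
\]
By Proposition \ref{mono}, $Y^2$ is integrable at infinity, so $\liminf_{r\to\infty}rY^2=0$. Thus every $J_j$ is nonnegative, and hence every $J_j$ is zero. As $\lambda>\beta_1^2/4$, Proposition \ref{rellich} shows that $u$ vanishes on a nonempty open subset of $E_1$. By unique continuation, $u\equiv0$.
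\end{proof}

\section{The proof of main theorems}

One compactness lemma remains to be proved. We write $U(R):=\{x\in M\mid r(x)<R\}$.

\begin{lem}[{\bf precompactness}]\label{cpt}
Let $z_\nu\to\lambda\in I$ with $\Im z_\nu>0$, and let $f_\nu\in C_0^\infty(M)$ converge weakly to $f$ in $L^2_{\frac12+s}$. If $u_\nu:=R(z_\nu)f_\nu$ is bounded in $L^2_{-\frac12-s'}$, then a subsequence converges in $L^2_{-\frac12-s'}$ to an outgoing solution of $-\Delta_gu-\lambda u=f$.
\end{lem}

\begin{proof}
The set $K:=\{z_\nu\}_\nu\cup\{\lambda\}$ is compact and contains no threshold. Choose $r_0$ so that Proposition \ref{mono} holds on all ends. By interior elliptic estimates, $u_\nu$ is bounded in $H^2(U(R))$ for each $R$. By the trace theorem, the numbers $\Phi(r_0)$ formed with $u_\nu$ are therefore bounded. Each $u_\nu$ is smooth and outgoing, and $\sigma<s$, so \eqref{key} and \eqref{Y} give, on every end,
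\begin{equation}\label{bd}
\int_{r_0}^\infty\Big\{r^{2\sigma-1}\|(D-ik(z_\nu))u_\nu\|^2+r^{-2\sigma-1}\|u_\nu\|^2\Big\}\,dr\le C,
\end{equation}
with $C$ independent of $\nu$.

By Rellich's lemma, a subsequence converges in $H^1(U(R))$ for every $R$. Its limit $u$ belongs to $H^2_{\rm loc}(M)$ and solves $-\Delta_gu-\lambda u=f$. Passing to the limit on bounded intervals, we see that \eqref{bd} also holds for $u$ and $k(\lambda)$. In particular, $u$ is outgoing. Finally, \eqref{bd} shows that the $L^2_{-\frac12-s'}$-norms of $u_\nu$ and $u$ over $M\setminus U(R)$ are at most $CR^{\sigma-s'}$ for $R\ge r_0$. Since $\sigma<s'$, the subsequence converges in $L^2_{-\frac12-s'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\mathbb B:=\mathbb B(\frac12+s,-\frac12-s')$. For $\Im z>0$, the resolvent belongs to $\mathbb B$ and depends continuously on $z$. By density, norms in $\mathbb B$ can be tested on $C_0^\infty(M)$. Fix $\lambda\in I$. All sequences of spectral parameters below lie in $\{\Im z>0\}$ and tend to $\lambda$.

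First, $\|R(z)\|_{\mathbb B}$ stays bounded as $z\to\lambda$. Otherwise there are $z_\nu$ and $f_\nu\in C_0^\infty(M)$ such that
\[
\|f_\nu\|_{L^2_{\frac12+s}}\to0,\qquad \|R(z_\nu)f_\nu\|_{L^2_{-\frac12-s'}}=1 .
\]
Lemma \ref{cpt} then produces an outgoing solution of $-\Delta_gu=\lambda u$ of norm $1$, contrary to Corollary \ref{uniq}.

Second, $R(z)$ converges in $\mathbb B$ as $z\to\lambda$. Otherwise the Cauchy criterion fails, and there are $\varepsilon_0>0$, $z_\nu$, $\widetilde z_\nu$ and $f_\nu\in C_0^\infty(M)$ such that
\[
\|f_\nu\|_{L^2_{\frac12+s}}\le1,\qquad
\|R(z_\nu)f_\nu-R(\widetilde z_\nu)f_\nu\|_{L^2_{-\frac12-s'}}\ge\varepsilon_0 .
\]
We may assume that $f_\nu$ converges weakly to some $f$. By the first step, Lemma \ref{cpt} applies to both $R(z_\nu)f_\nu$ and $R(\widetilde z_\nu)f_\nu$. Along a common subsequence, they converge to outgoing solutions of $-\Delta_gu-\lambda u=f$. The difference of the two limits has norm at least $\varepsilon_0$, again contrary to Corollary \ref{uniq}.

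Thus $R(z)$ has a limit in $\mathbb B$ at every point of $I$ from within the open upper half-plane. Its extension by these limits is therefore continuous on $\Pi_+$. For compact $I_0\subset I$, the extension is uniformly continuous on $I_0+i[0,1]$, which gives the uniform convergence. The assertions for $\Pi_-$ follow from $R(\overline z)f=\overline{R(z)\overline f}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ac}]
Let $f\in C_0^\infty(M)$. By Theorem \ref{main}, $(R(\lambda+i\varepsilon)f,f)_{L^2(M)}$ is bounded for $0<\varepsilon\le1$ and $\lambda$ in a compact subset of $I$. Stone's formula then shows that $-\Delta_g$ is absolutely continuous on $I$; see \cite[Theorem XIII.19]{RS}. A real $L^2$-eigenfunction with eigenvalue $\lambda>\beta_1^2/4$ is outgoing on $E_1$ and has $J\equiv0$. It therefore vanishes, by Proposition \ref{rellich} and unique continuation. So the finitely many thresholds above $\beta_1^2/4$ carry no spectral measure, and $-\Delta_g$ is absolutely continuous on $(\beta_1^2/4,\infty)$.

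Next we locate the essential spectrum. For $\phi\in C_0^\infty(M)$ supported in $\{r>R\}$,
\[
\int_M(\Delta_gr)|\phi|^2\,dv_g=-2\Re\int_M\overline\phi\,\partial_r\phi\,dv_g
\le2\|\phi\|_{L^2}\|\nabla\phi\|_{L^2}.
\]
Hence the Dirichlet Laplacian on $\{r>R\}$ is bounded below by $\beta_1^2/4-o(1)$ as $R\to\infty$. Removing a compact smooth domain and imposing the Dirichlet condition does not change the essential spectrum \cite{DL}. Thus $\sigma_{\rm ess}(-\Delta_g)\subset[\beta_1^2/4,\infty)$. In particular, there is no singular continuous spectrum.

Conversely, let $\lambda>\beta_1^2/4$, and put $v:=\exp(ikr-\frac12\int_1^r\mu)$ on $E_1$. Then $Dv=ikv$ and $\Delta_Sv=0$. By \eqref{short} and \eqref{leib}, $\|v\|$ stays between two positive constants. Take $0\ne\chi\in C_0^\infty(1,2)$ and put $v_R:=\chi(r/R)v$. Then $\|v_R\|_{L^2}^2\ge cR$ with $c>0$, while \eqref{lap} gives $\|(\Delta_g+\lambda)v_R\|_{L^2}^2\le C/R$. So every $\lambda>\beta_1^2/4$ is in the spectrum, and $\sigma_{\rm ess}(-\Delta_g)=[\beta_1^2/4,\infty)$.

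Finally, an $L^2$-eigenfunction with eigenvalue $0$ has zero gradient, so it is constant. But $M$ has infinite volume, because $\Delta_gr>0$ for large $r$. Hence $0$ is not an eigenvalue.
\end{proof}

\end{document}
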